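\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ZR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cs}{\mathcal S}
\newcommand{\cd}{\mathcal D}
\newcommand{\cl}{\mathcal L}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Sharp Kakeya maximal estimates for regulus strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal dependence on the density in the Kakeya maximal estimate for regulus strips. The exponent is $3$ for general shadings, which improves Wu's exponent $6$, and it is $7/3$ for two-ends shadings. We also obtain the sharp $L^p$ range for a Nikodym maximal function in the first Heisenberg group.
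\end{abstract}

\maketitle

\section{Introduction}

The Kakeya maximal problem in $\ZR^3$ concerns a family of $\de$-tubes $T$ with $\de$-separated directions, together with subsets $Y(T)\subset T$ of measure at least $\la|T|$. It asks for the estimate
\begin{equation}\label{kakeya}
\Big|\bigcup_T Y(T)\Big|\geq c_\e\de^\e\la^{p}\sum_T|T|
\end{equation}
with $p=3$. Wang and Zahl \cite{WZ} proved \eqref{kakeya} with $p$ depending on $\e$, and a proof for $p=3$ appears in a recent preprint of OpenAI \cite{OAI}. The exponent $3$ is forced by examples in which each $Y(T)$ lies in a short piece of $T$. A \emph{two-ends} condition excludes these examples. Wang and Wu \cite{WW} conjectured that it lowers the exponent to $2$, and showed that this would imply the restriction conjecture.

\smallskip

Regulus strips entered the subject through the $\SL_2$ example of Katz and Zahl \cite{KZ}. A regulus strip is a twisted $\de\times\de^{1/2}\times1$-plank around an $\SL_2$ line. Kakeya sets of such lines were shown to have full dimension in \cite{FO,KWZ}. Using the high-low and decoupling method of \cite{GGGHMW}, Wu \cite{Wu} proved the analogue of \eqref{kakeya} for regulus strips with $p=6$. In this paper, we determine the best exponent, both with and without the two-ends condition.

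\medskip

We begin with the definitions. Fix a large constant $C_0$. For a line $\ell=\{(a+cs,b+ds,s):s\in\ZR\}$, write $\breve\ell=(a,b,c,d)$. Let $\cl$ be the set of lines with $ad-bc=1$, $|\breve\ell|\leq C_0$ and $|d|\geq C_0^{-1}$. Each $\ell\in\cl$ lies in the regulus
\[
R(\ell)=\{(\kappa x,\kappa y,z):(x,y,z)\in\ell,\ \kappa\in\ZR\}.
\]

\begin{definition}
Let $\de\leq\rho\leq\de^{1/2}$ and $\ell\in\cl$. The {\bf $(\de,\rho)$-regulus strip} of $\ell$ is $S(\ell)=N_\de(R(\ell))\cap N_\rho(\ell)\cap[0,1]^3$. We only consider strips of full length, that is, with $|S(\ell)|\geq C_0^{-1}\de\rho$.
\end{definition}

Regulus strips are the case $\rho=\de^{1/2}$, and $\SL_2$ tubes are the case $\rho=\de$.

\begin{definition}
A family $\cs$ of $(\de,\rho)$-regulus strips obeys the {\bf two-dimensional ball condition} if, for every ball $B_r\subset\ZR^4$ of radius $r\geq\de$,
\begin{equation}\label{ball}
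\#\{S(\ell)\in\cs:\breve\ell\in B_r\}\leq C_0\,(r/\de)\max\{1,r/\rho\}.
\end{equation}
\end{definition}

In \cite{Wu}, this condition is phrased through the $\de$-neighborhoods of the segments $\{(1+u)\breve\ell:|u|\leq\rho\}$. The segments are transverse to the quadric $ad-bc=1$, so for $\de$-separated parameters the neighborhoods have bounded overlap. Hence the two formulations agree up to constants.

\begin{definition}
A {\bf shading} assigns a measurable set $Y(S)\subset S$ to each $S\in\cs$. It is {\bf $\la$-dense} if $|Y(S)|\geq\la|S|$ for all $S$. For $\tau\in[\rho,1]$ and $\eta>0$, it is {\bf $(\tau,\eta)$-two-ends} if $|Y(S)\cap B_\tau|\leq\de^\eta|Y(S)|$ for all $S$ and all balls $B_\tau$ of radius $\tau$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $\de\leq\rho\leq\de^{1/2}$. Let $\cs$ be a family of $(\de,\rho)$-regulus strips obeying \eqref{ball}, with a $\la$-dense shading $Y$. Then for every $\e>0$,
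\begin{equation}\label{main-3}
\Big|\bigcup_{S\in\cs}Y(S)\Big|\geq c_\e\de^\e\la^3\sum_{S\in\cs}|S|.
\end{equation}
If $Y$ is also $(\tau,\eta)$-two-ends, then
\begin{equation}\label{main-73}
\Big|\bigcup_{S\in\cs}Y(S)\Big|\geq c_{\e,\eta}\de^\e\tau^{2/3}\la^{7/3}\sum_{S\in\cs}|S|.
\end{equation}
\end{theorem}

Both estimates are sharp for regulus strips. In Section \ref{examples}, we show that the exponent $3$ cannot be lowered, and that $7/3$ cannot be lowered even at the cost of an arbitrary fixed power of $\tau$. In particular, the two-ends exponent for regulus strips is not $2$.

\smallskip

Some special cases were studied before. For $\SL_2$ tubes, Harris \cite{Harris} obtained the exponent $4$, and a later version of that work, with Green and Ou, reaches $3$. For well-spaced families of strips, the exponent $4$ corresponds to the tangency estimate of Maldague and Ortiz \cite{MO}. It seems that \eqref{main-3} could also be reached from \cite{OAI}: one would cut the strips into tubes, use \cite{Wu} to find a plane that the tubes cross at separated points, and send that plane to infinity. That route does not see the gain in \eqref{main-73}. Our proof uses neither \cite{OAI} nor \cite{Wu}.

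The only deep input is the planar Furstenberg theorem of Ren and Wang \cite{RW}, which builds on work of Orponen and Shmerkin \cite{OS}. We regard an $\SL_2$ line as the graph of $(f,f')$ for a quadratic polynomial $f$; closely related passages to plane curves appear in \cite{KWZ,FPW}. We then record the configuration by a Lipschitz, submodular branching function of four variables. This device follows Cohen, Pohoata and Zakharov \cite{CPZ}. The planar theorem constrains the gradient of this function, as it constrains coordinate entropy rates in \cite{OAI}. The main step, Proposition \ref{key}, is a minimum principle that turns these pointwise constraints into a global bound. It takes the place of a reduction to the sticky case, such as those in \cite{RW,CSWZ}.

\medskip

We close with an application to the first Heisenberg group $\mathbb H$, which is $\ZR^3$ with the product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+\frac12(xy'-yx'))$. Define
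\[
M_\de F(\zeta)=\sup_{T\ni\zeta}\frac1{|T|}\int_T|F|,
\]
where $T$ ranges over the Kor\'anyi $\de$-neighborhoods of horizontal unit segments in the unit ball. The next estimate was proved for $p\geq6$ in \cite{Wu}.

\begin{corollary}
The estimate $\|M_\de F\|_p\leq C_\e\de^{-\e}\|F\|_p$ holds for all $\e>0$ if and only if $p\geq3$.
\end{corollary}

\begin{proof}
By rotation, it suffices to treat segments whose projections to the $xy$-plane have slope at most $1$. The volume-preserving map $(x,y,z)\mapsto(x,\frac12xy-z,y)$ sends such a segment into a curve $(t,f(t),f'(t))$, with $f$ quadratic. It sends $T$ into the set $J(f)$ of \eqref{jet}, with parameters $(\de^2,\de)$ in place of $(\de,\rho)$. We work in these coordinates.

Let $U=\{M_\de\mathbf 1_E>\la\}$, and let $U_t$ be its slice at $t$. For a large constant $C$, choose $n\gtrsim\de^{-3}|U_t|$ points of $U_t$ so that any two differ by $C\de^2$ in the first coordinate or by $C\de$ in the second. Each point lies in a tube in which $E$ has density at least $\la$. For the corresponding polynomials, the vectors $(f(t),f'(t))$ are separated in the same sense. Hence an $r$-ball contains $\lesssim r\de^{-2}\max\{1,r/\de\}$ of these polynomials when $r\geq\de^2$. Theorem \ref{model}, the form of Theorem \ref{main} in these coordinates, gives $|E|\gtrapprox\la^3\de^3n\gtrsim\la^3|U_t|$. Integrating in $t$, we get $\la^3|U|\lessapprox|E|$. Interpolation with the trivial $L^\infty$ and $L^1$ bounds gives all $p\geq3$.

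Conversely, let $E$ be the Kor\'anyi $\de$-neighborhood of a unit segment of the $x$-axis, so that $|E|\sim\de^3$. The horizontal line from $(x_0,0,0)$ reaches $(x,y,x_0y/2)$ for any $x,y$. Hence $M_\de\mathbf 1_E\gtrsim\de$ on a set of measure $\sim1$, which forces $p\geq3$.
\end{proof}

\medskip

{\bf Notations:} The symbols $\lesssim$ and $O(\cdot)$ hide constants that may depend on $C_0$ and on the constant $K$ below. The symbol $\lessapprox$ hides a factor $C_\e\de^{-\e}$ (or $C_\e N^\e$) for every $\e>0$, where $C_\e$ may also depend on $\eta$. A \emph{quadratic} is a real polynomial of degree at most two, identified with its vector of coefficients. Inequalities between vectors are meant coordinatewise.

\bigskip

\section{Proof of Theorem \ref{main}}

We first straighten the strips. For a quadratic $f$ and a constant $K\geq1$, let
\begin{equation}\label{jet}
J(f)=\{(t,y_0,y_1):|t|\leq K,\ |y_0-f(t)|\leq K\de,\ |y_1-f'(t)|\leq K\rho\}.
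\end{equation}

\begin{lemma}\label{coordinates}
Let $\Psi(x,y,z)=(y,z+xy,2x)$ and $f_\ell(t)=(-b+2t+ct^2)/d$. The map $\breve\ell\mapsto f_\ell$ is bi-Lipschitz on $\cl$, and $\Psi(S(\ell))\subset J(f_\ell)$ if $K$ is large in terms of $C_0$.
\end{lemma}

\begin{proof}
The coefficients of $f_\ell$ determine $b,c,d$, and $a=(1+bc)/d$. This gives the first claim.

A point $(x,y,z)\in\ell$ satisfies $x=(1+cy)/d$ and $z=(y-b)/d$. In particular, $|(x,y)|\gtrsim1$. So every point of $S(\ell)$ is within $\de$ of some $(\kappa x,\kappa y,z)$ with $(x,y,z)\in\ell$ and $|\kappa-1|\lesssim\rho$. If $(t,y_0,y_1)=\Psi(\kappa x,\kappa y,z)$, then
\[
y_0-f_\ell(t)=(\kappa-1)^2y/d,\qquad y_1-f_\ell'(t)=2(\kappa-1)/d.
\]
The second claim follows, since $\rho^2\leq\de$ and $\Psi$ is Lipschitz on bounded sets.
\end{proof}

Most of the work goes into the following discrete statement.

\begin{proposition}\label{discrete}
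Fix $K\geq1$ and $\eta>0$, and let $N\geq2$, $M\geq1$. Let $X$ be a nonempty family of quadratics, repetitions allowed, with coefficients bounded by $K$. Suppose that every ball of radius $r\geq N^{-2}$ contains at most $KrN^2\max\{1,rN\}$ members of $X$. For $f\in X$, let $T(f)\subset N^{-1}\ZZ\cap[-K,K]$ satisfy $M\leq\#T(f)\leq2M$. Let $n_t$ be the number of rectangles of the $N^{-2}\times N^{-1}$ grid that meet $\{(f(t),f'(t)):f\in X,\ t\in T(f)\}$. Then
\begin{equation}\label{discrete-3}
\sum_tn_t\gtrapprox(M/N)^3N\#X.
\end{equation}
If $\tau\in[N^{-1},1]$ and no interval of length $\tau$ contains more than $N^{-\eta}M$ points of any $T(f)$, then
\begin{equation}\label{discrete-73}
\sum_tn_t\gtrapprox\tau^{2/3}(M/N)^{7/3}N\#X.
\end{equation}
\end{proposition}

Since $\#X\lesssim N^3$, the proposition is trivial for bounded $N$. So if it fails, there is a sequence of configurations with $N\to\infty$ along which \eqref{discrete-3} or \eqref{discrete-73} fails by a fixed power of $N$. We fix such a sequence until the end of the proof of the proposition. After passing to a subsequence,
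\[
\#X=N^{\xi+o(1)},\qquad M=N^{m+o(1)},\qquad \tau=N^{-u_\tau+o(1)},
\]
where $\tau$ is present only in the case of \eqref{discrete-73}. Let $Z=\{(f,t):f\in X,\ t\in T(f)\}$.

\smallskip

We will measure $f(t)$, $f'(t)$, $f''$ and $t$ at four separate scales. Let
\[
\cd=\{(i,j,k,u)\in\ZR^4:u\geq0,\ i-j\leq u,\ j-k\leq u\},
\]
and denote the coordinate vectors by $e_i,e_j,e_k,e_u$. For $P=(i,j,k,u)\in\cd$, $z=(f,t)$ and $\tilde z=(\tilde f,\tilde t)$, put
\[
d_P(z,\tilde z)=\max\{N^i|(f-\tilde f)(t)|,\ N^j|(f-\tilde f)'(t)|,\ N^k|(f-\tilde f)''|,\ N^u|t-\tilde t|\}.
\]
By Taylor's formula and the inequalities defining $\cd$, moving the point of evaluation $t$ by $O(N^{-u})$ changes $d_P$ by a bounded factor. Write $B_P(z,A)=\{\tilde z\in Z:d_P(z,\tilde z)\leq A\}$.

A {\bf $P$-cell} is obtained by requiring that $t$ lie in a given interval $I$ of the $N^{-u}$-grid, and that $(f(t_I),f'(t_I),f'')$ lie in a given box of the $N^{-i}\times N^{-j}\times N^{-k}$ grid. Here $t_I$ is the left endpoint of $I$. There is an absolute constant $A_0$ such that $B_P(z):=B_P(z,A_0)$ contains the $P$-cell of $z$. Also, $B_P(z,A)$ meets $O_A(1)$ $P$-cells. A {\bf $u$-fiber} is the set of $(f,t)\in Z$ with a given member $f$ of $X$ and with $t$ in a given interval of the $N^{-u}$-grid.

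\begin{lemma}[Branching functions]\label{branching}
After passing to a subsequence and replacing $Z$ by a subset of relative size $N^{-o(1)}$, there are Lipschitz functions $h:\cd\to\ZR$ and $\si:[0,\infty)\to\ZR$ with the following properties.
\begin{enumerate}
\item For rational $P\in\cd$, the set $Z$ meets $N^{h(P)+o(1)}$ $P$-cells. For rational $P\leq Q$ in $\cd$ and fixed $A\geq A_0$, the set $B_P(z,A)$ meets $N^{h(Q)-h(P)+o(1)}$ $Q$-cells, uniformly in $z\in Z$.
\item If $P\leq Q$ in $\cd$, then $0\leq h(Q)-h(P)\leq\|Q-P\|_{\ell^1}$.
\item (Submodularity) Let $P'\leq P$, and let $V\geq0$ be supported on the coordinates in which $P$ and $P'$ agree. If all four points below lie in $\cd$, then
\[
h(P+V)-h(P)\leq h(P'+V)-h(P').
\]
\item The function $\si$ is nondecreasing and $1$-Lipschitz, with $\si(0)=0$ and $\si(1)=m$. In the case of \eqref{discrete-73}, $\si(u_\tau)\geq\eta$. For $P=(i,j,k,u)\in\cd$ and $r\geq0$,
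\[
h(P+re_u)-h(P)\geq\si(u+r)-\si(u).
\]
\item For $0\leq k\leq2$, we have $h(k,k,k,0)\geq\xi-3+k+\min\{k,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a standard uniformization. Suppose that $n$ partitions of $Z$ are given, and let $\kappa=(C\log N)^{-n}$. By pigeonholing, there is a subset of relative size at least $\kappa$ such that, in each partition, the parts meeting this subset have the same size up to a factor $2$. Now repeatedly delete any part whose remaining size is less than $\kappa/(2n)$ times its original size. This removes at most $\kappa\#Z/2$ points. In what is left, the nonempty parts of each partition have the same size up to a factor $4n/\kappa$.

Enumerate the partitions into $P$-cells and into $u$-fibers, with $P$ and $u$ rational. Apply the above to the first $n$ of them, where $n\to\infty$ so slowly that $4n/\kappa=N^{o(1)}$. Along a diagonal subsequence, there are then numbers $h(P)$ and $\si(u)$ such that every nonempty $P$-cell has $N^{-h(P)+o(1)}\#Z$ points and every nonempty $u$-fiber has $N^{m-\si(u)+o(1)}$ points. Property (1) follows, because $B_P(z,A)$ has $N^{-h(P)+o(1)}\#Z$ points and the $Q$-cells meeting it lie in $B_P(z,O_A(1))$.

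If $P\leq Q$, a $Q$-cell meets $O(1)$ $P$-cells, and a $P$-cell meets $O(N^{\|Q-P\|_{\ell^1}})$ $Q$-cells. This gives (2) for rational points. Since $\cd$ is closed under coordinatewise maxima, $h$ is Lipschitz, and it extends to $\cd$. Similarly, $\si$ extends to a nondecreasing $1$-Lipschitz function. By continuity, it suffices to check the remaining properties for rational parameters.

For (3), the set $B_P(z)\subset B_{P'}(z)$ meets at most $N^{h(P'+V)-h(P')+o(1)}$ $(P'+V)$-cells. Since $P+V$ is the coordinatewise maximum of $P$ and $P'+V$, the part of $B_P(z)$ in each of these cells meets $O(1)$ $(P+V)$-cells. Now use (1).

For (4), there are $O(\#X)$ $0$-fibers, each with at most $2M$ points, and $\#Z=N^{\xi+m+o(1)}$. Hence $\si(0)=0$. A nonempty $1$-fiber is a single point, so $\si(1)=m$. In the case of \eqref{discrete-73}, a $u$-fiber with $u>u_\tau$ has at most $N^{-\eta}M$ points, so $\si(u_\tau)\geq\eta$. Finally, a $u$-fiber lies in one $P$-cell and meets at least $N^{\si(u+r)-\si(u)-o(1)}$ intervals of the $N^{-u-r}$-grid.

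For (5), the quadratics in a $(k,k,k,0)$-cell lie in a ball of radius $O(N^{-k})$. So the cell has $\lesssim N^{3-k-\min\{k,1\}}M$ points.
\end{proof}

In the part of $\cd$ where $u>0$, the boundary consists of two facets and an edge:
\[
\Pi_1=\{i-j=u>j-k\},\quad\Pi_2=\{j-k=u>i-j\},\quad\Pi_{12}=\{i-j=j-k=u\}.
\]
We parameterize the restriction of $h$ to the closure of the edge by
\[
g(k,u)=h(k+2u,\,k+u,\,k,\,u).
\]
Note that $\sum_tn_t\geq N^{g(0,1)-o(1)}$, whereas Lemma \ref{branching}(5) bounds $g(k,0)$ from below. Our task is to carry this lower bound from $u=0$ to $u=1$.

\smallskip

A bounded nonempty set $E$ is an $(\omega,s,C)$-set if $|E\cap B_r|_\omega\leq Cr^s|E|_\omega$ for all balls of radius $r\in[\omega,1]$, where $|\cdot|_\omega$ is the $\omega$-covering number. Up to point-line duality and a rescaling by a constant, the following is \cite[Theorem 4.1]{RW}.

\begin{theorem}[Ren--Wang]\label{RW}
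For $s\in(0,1]$, $\alpha\in(0,2]$ and $\e>0$, there is $\kappa>0$ such that the following holds for small $\omega$. Let $L$ be an $(\omega,\alpha,\omega^{-\kappa})$-set of affine functions with coefficients $O(1)$. For each $l\in L$, let $T_l\subset[-O(1),O(1)]$ be an $(\omega,s,\omega^{-\kappa})$-set. Then
\[
|\{(x,l(x)):l\in L,\ x\in T_l\}|_\omega\geq\omega^{-s-\min\{\alpha,(\alpha+s)/2,1\}+\e}.
\]
\end{theorem}

We say that $h$ is {\bf differentiable} at $P\in\cd$ if $h(Q)-h(P)$ is linear in $Q-P$, up to $o(|Q-P|)$, as $Q\to P$ within $\cd$. We then write $(h_i,h_j,h_k,h_u)$ for the gradient. By Lemma \ref{branching}, it lies in $[0,1]^4$, and $h_u\geq\si'(u)$ whenever $\si'(u)$ exists.

\begin{lemma}\label{planar}
Suppose that $h$ is differentiable at $P$ and that $h_u>0$.
\begin{enumerate}
\item If $P\in\Pi_1\cup\Pi_{12}$ and $h_j>0$, then $h_i\geq\min\{1,h_j+h_u\}$.
\item If $P\in\Pi_2\cup\Pi_{12}$ and $h_k>0$, then $h_j\geq\min\{1,h_k+h_u\}$.
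\end{enumerate}
\end{lemma}

\begin{proof}
We start with (1). Let $\De>0$ be small and rational, and put $\omega=N^{-\De}$ and $V=e_i+e_j$. Choose a rational point $P'=(i,j,k,u)$ within $O(\De)$ of $P$ such that $i-j=u$ and $j-k\leq u-\De$. Within $O(\De)$ of $P$, the function $h$ is affine up to an error $o(\De)$.

Fix $z_0=(f_0,t_0)\in Z$. For $z=(f,t)$ with $d_{P'}(z_0,z)\lesssim1$, define
\[
x_z=N^u(t-t_0),\qquad l_z(x)=N^i(f-f_0)(t_0)+N^j(f-f_0)'(t_0)\,x.
\]
Since $i-k-2u\leq-\De$, Taylor's formula gives
\begin{equation}\label{taylor}
l_z(x_z)=N^i(f-f_0)(t)+O(\omega).
\end{equation}
For $0\leq r\leq\De$, two such points are at $d_{P'+rV}$-distance $O(1)$ exactly when their affine functions are $O(N^{-r})$-close.

Choose one point $z\in B_{P'}(z_0)$ from each $(P'+\De V)$-cell meeting this set, and let $L$ be the set of the resulting $l_z$. By Lemma \ref{branching}(1), $|L|_\omega=N^{(h_i+h_j)\De+o(\De)}$, and the part of $L$ in any $N^{-r}$-ball has covering number at most $N^{(h_i+h_j)(\De-r)+o(\De)}$. For each chosen $z$, let
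\[
T_z=\{x_{\tilde z}:\tilde z\in B_{P'+\De V}(z)\}.
\]
Apply Lemma \ref{branching}(1) to the points $P'+\De V+re_u$. It shows that $|T_z|_\omega=N^{h_u\De+o(\De)}$, and that the part of $T_z$ in any $N^{-r}$-interval has covering number at most $N^{h_u(\De-r)+o(\De)}$.

Given $\e>0$, take $\kappa$ from Theorem \ref{RW} with $\alpha=h_i+h_j$ and $s=h_u$. Choose $\De$ so that the errors $o(\De)$ are much smaller than $\min\{\kappa,\e\}\De$, and then let $N\to\infty$. It suffices to use the bounds above for finitely many rational $r$, spaced at most $\kappa\De/10$ apart. Thus Theorem \ref{RW} applies to $L$ and the sets $T_z$.

For $\tilde z=(\tilde f,\tilde t)\in B_{P'+\De V}(z)$, we have $l_z=l_{\tilde z}+O(\omega)$. By \eqref{taylor}, the point $(x_{\tilde z},l_z(x_{\tilde z}))$ is within $O(\omega)$ of $(x_{\tilde z},N^i(\tilde f-f_0)(\tilde t))$. Since $\tilde z\in B_{P'}(z_0,O(1))$, the latter point is determined up to $O(\omega)$ by the $(P'+\De e_i+\De e_u)$-cell of $\tilde z$. There are at most $N^{(h_i+h_u)\De+o(\De)}$ such cells. Comparing with Theorem \ref{RW} and letting $\e\to0$, we obtain
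\[
h_i\geq\min\{h_i+h_j,\ (h_i+h_j+h_u)/2,\ 1\}.
\]
Since $h_j>0$, this implies (1).

For (2), take a rational $P'\in\cd$ within $O(\De)$ of $P$ with $j-k=u$. Put $V=e_j+e_k$ and $l_z(x)=N^j(f-f_0)'(t_0)+N^k(f-f_0)''x$. Now $l_z(x_z)=N^j(f-f_0)'(t)$ holds exactly. The same argument applies, with $(P'+\De e_j+\De e_u)$-cells in the last step.
\end{proof}

Lemma \ref{planar} concerns only boundary points of $\cd$, where Rademacher's theorem does not directly provide a gradient. Submodularity supplies the missing derivatives.

\begin{lemma}\label{diff}
The function $h$ is differentiable at almost every point of each of $\Pi_1$, $\Pi_2$, $\Pi_{12}$, with respect to Lebesgue measure on that face.
\end{lemma}

\begin{proof}
Let $y$ denote either the coordinate $u$ or the coordinate $k$. Write $P=(p,y)$, where $p\in\ZR^3$ lists the other three coordinates. Put
\begin{align*}
W&=(1,1,1,0),& W'&=(\tfrac14,\tfrac12,\tfrac34,0)&&\text{if }y=u,\\
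W&=(2,1,0,1),& W'&=(\tfrac12,\tfrac14,0,\tfrac12)&&\text{if }y=k.
\end{align*}
The direction $W$ is tangent to all three faces. For $P\in\cd$ with $u>0$ and $v>0$, the point $P+vW'$ is interior to $\cd$. It lies strictly between $P$ and $P+vW$ in the coordinates other than $y$.

For almost every $y$, the derivative $\partial_yh(q,y)$ exists for all rational $q$ with $(q,y)$ interior to $\cd$. For such $y$, and with $q$ ranging over these points, define
\[
D^+(P)=\inf_{q<p}\partial_yh(q,y),\qquad D^-(P)=\sup_{q>p}\partial_yh(q,y),
\]
where the inequalities are strict in every coordinate. Submodularity gives $D^-\leq D^+$. Using a rational point near $P+vW'$, we also get $D^+(P+vW)\leq D^-(P)$. So along a line in the direction $W$, the intervals $(D^-,D^+)$ are disjoint, and all but countably many are empty. By Fubini's theorem, $D^-=D^+$ almost everywhere on each face.

Suppose that $D^-(P)=D^+(P)=D$. Choose $q^-<p<q^+$ such that $\partial_yh(q^\pm,y)$ are as close to $D$ as we like. By submodularity, the $y$-increments of $h$ near $P$ lie between those at $q^+$ and at $q^-$. Hence
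\begin{equation}\label{increment}
h(Q+re_y)-h(Q)=Dr+o(|Q-P|+r)\qquad(Q\in\cd,\ Q\to P,\ r\downarrow0).
\end{equation}

At almost every point $P$ of a face, \eqref{increment} holds for both choices of $y$, and the restriction of $h$ to the face is differentiable by Rademacher's theorem. Let $Q=(i,j,k,u)\in\cd$ be near $P$. If the face is a facet, we reach $Q$ from the facet by increasing $u$. If it is the edge, we reach $Q$ from $(i,j,2j-i,i-j)\in\Pi_{12}$ by increasing $u$ and then changing $k$. These moves stay in $\cd$, so \eqref{increment} shows that $h$ is differentiable at $P$.
\end{proof}

The next proposition is the main step. Its proof rests on the following observation. At a minimum of $h$ minus a linear function, some partial derivative is large, and submodularity keeps it large along a whole segment leading to smaller $u$.

\begin{proposition}\label{key}
Let $s\in(0,1]$ and $a,b,c\in(0,1]$ satisfy $a\leq b+s$ and $b\leq c+s$. Let $G=\{u:\si'(u)\geq s\}$. For $0\leq u_0<u_1$, $\De=u_1-u_0$ and $k_0\in\ZR$,
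\[
g(k_0,u_1)\geq\min_{0\leq r\leq2\De}\{g(k_0+r,u_0)-(a+b+c)r\}+(2a+b+s)\De-O(|[u_0,u_1]\setminus G|).
\]
\end{proposition}

\begin{proof}
For $u\in[u_0,u_1]$, define
\begin{align*}
\Omega(u)&=\{(i,j,k):u_0\leq i-j\leq u,\ \ u_0\leq j-k\leq u,\ \ k\geq k_0,\ \ i\leq k_0+2u_1\},\\
\psi(u)&=\min_{(i,j,k)\in\Omega(u)}\{h(i,j,k,u)-ai-bj-ck\}.
\end{align*}
The compact sets $\Omega(u)$ increase with $u$, and each point of $\Omega(u')$ is within $O(|u'-u|)$ of $\Omega(u)$. So $\psi$ is $O(1)$-Lipschitz. The set $\Omega(u_1)$ contains $(k_0+2u_1,k_0+u_1,k_0)$, and $\Omega(u_0)$ consists of the points $(k+2u_0,k+u_0,k)$ with $k_0\leq k\leq k_0+2\De$. It therefore suffices to show that $\psi'\geq s$ almost everywhere on $G$.

Let $u\in(u_0,u_1)$ be a density point of $G$ at which $\psi$ is differentiable, and let $(i,j,k)$ attain $\psi(u)$. For small $\theta>0$, put $G_\theta=G\cap[u-\theta,u]$, so that $|G_\theta|=\theta-o(\theta)$. We will show that $\psi(u)-\psi(u-\theta)\geq s\theta-o(\theta)$. There are four cases.

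\smallskip

{\bf (i)} $i-j<u$ and $j-k<u$. Then $(i,j,k)\in\Omega(u-\theta)$ for small $\theta$. By Lemma \ref{branching}(4), $\psi(u)-\psi(u-\theta)\geq\si(u)-\si(u-\theta)\geq s|G_\theta|$.

\smallskip

{\bf (ii)} $i-j=u$ and $j-k<u$. For small $r>0$, we have $(i,j+r,k)\in\Omega(u)$. By minimality, $h(i,j+r,k,u)-h(i,j,k,u)\geq br$. So every interval $(j,j+r)$ contains a set of positive measure of points $j'$ with $\partial_jh(i,j',k,u)\geq b$.

Fix a small $\theta$. By Lemma \ref{diff} and Fubini's theorem, we can choose such a $j'$ arbitrarily close to $j$, and $k'<k$ arbitrarily close to $k$, so that $h$ is differentiable at
\[
Q(v)=(j'+v,\,j',\,k',\,v)\in\Pi_1
\]
for almost every $v\in[u-\theta,u-(j'-j)]$. Since $Q(v)\leq(i,j',k,u)$, submodularity gives $h_j\geq b$ at these points. If also $v\in G$, then $h_u\geq s$, and Lemma \ref{planar} gives $h_i\geq a$. Thus $\frac d{dv}h(Q(v))=h_i+h_u$ is at least $a+s$ almost everywhere on $G$, and it is nonnegative elsewhere. Integrate, and let $j'\to j$ and $k'\to k$, to get
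\[
h(i,j,k,u)-h(i-\theta,j,k,u-\theta)\geq(a+s)|G_\theta|.
\]
Since $(i-\theta,j,k)\in\Omega(u-\theta)$, we obtain $\psi(u)-\psi(u-\theta)\geq(a+s)|G_\theta|-a\theta$.

\smallskip

{\bf (iii)} $i-j<u$ and $j-k=u$. Now $(i,j,k+r)\in\Omega(u)$ for small $r>0$. As before, every interval $(k,k+r)$ contains a set of positive measure of points $k'$ with $\partial_kh(i,j,k',u)\geq c$. Choose such a $k'$ close to $k$, and $i'<i$ close to $i$, so that $h$ is differentiable at almost every point of the segment
\[
Q(v)=(i',\,k'+v,\,k',\,v)\in\Pi_2,\qquad v\in[u-\theta,u-(k'-k)].
\]
Since $Q(v)\leq(i,j,k',u)$, we have $h_k\geq c$ at these points. Lemma \ref{planar} gives $h_j\geq b$ for almost every $v\in G$. Integrating and passing to the limit,
\[
h(i,j,k,u)-h(i,j-\theta,k,u-\theta)\geq(b+s)|G_\theta|.
\]
Since $(i,j-\theta,k)\in\Omega(u-\theta)$ for small $\theta$, we obtain $\psi(u)-\psi(u-\theta)\geq(b+s)|G_\theta|-b\theta$.

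\smallskip

{\bf (iv)} $i-j=j-k=u$. Again $(i,j,k+r)\in\Omega(u)$ for small $r>0$. Choose $k'$ as in (iii), now so that $h$ is differentiable at almost every point of the segment
\[
Q(v)=(k'+2v,\,k'+v,\,k',\,v)\in\Pi_{12},\qquad v\in[u-\theta,u-(k'-k)].
\]
Since $Q(v)\leq(i,j,k',u)$, we have $h_k\geq c$ at these points. For almost every $v\in G$, the two parts of Lemma \ref{planar} give first $h_j\geq b$ and then $h_i\geq a$. Hence
\[
h(i,j,k,u)-h(i-2\theta,j-\theta,k,u-\theta)\geq(2a+b+s)|G_\theta|.
\]
Since $(i-2\theta,j-\theta,k)\in\Omega(u-\theta)$, we obtain $\psi(u)-\psi(u-\theta)\geq(2a+b+s)|G_\theta|-(2a+b)\theta$.

\smallskip

In each case, the lower bound is $s\theta-o(\theta)$.
\end{proof}

Proposition \ref{key} gives nothing on intervals where $\si$ is constant. The next lemma shows that these intervals still benefit from any branching that precedes them. Let $\Sigma\subset[0,1]$ be the support of the measure $\si'(u)\,du$ on $[0,1]$.

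\begin{lemma}\label{gap}
If $u_0\in\Sigma$, then for all $k\in\ZR$ and $\De>0$,
\[
g(k,u_0+\De)\geq\tfrac13\big(g(k,u_0)+g(k+\De,u_0)+g(k+2\De,u_0)\big).
\]
\end{lemma}

\begin{proof}
Write $P(v)=(v+2u_0,v+u_0,v,u_0)$. The inequality is closed in $u_0$, and $\si'>0$ on a set of positive measure in every neighborhood of a point of $\Sigma$. By Lemma \ref{diff}, we may therefore assume that $u_0>0$, that $\si'(u_0)>0$, and that $h$ is differentiable at $P(v)$ for almost every $v$. At these points, Lemma \ref{planar} gives $h_i\geq h_j\geq h_k$. Since $\partial_vg(v,u_0)=h_i+h_j+h_k$,
\begin{equation}\label{thirds}
h_k\leq\tfrac13\partial_vg(v,u_0),\qquad h_j+h_k\leq\tfrac23\partial_vg(v,u_0).
\end{equation}

Let $u_1=u_0+\De$, and consider the path in $\cd$ given by
\[
Q(v)=\big(k+2u_1,\ \max\{k+u_1,v+u_0\},\ v,\ u_1\big),\qquad k\leq v\leq k+2\De.
\]
We have $Q(v)\geq P(v)$. For $v<k+\De$, the path moves in the direction $e_k$, and $Q(v)$ agrees with $P(v)$ in that coordinate. For $v>k+\De$, it moves in the direction $e_j+e_k$, and the two points agree in both of these coordinates. By submodularity and \eqref{thirds},
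\begin{align*}
h(Q(k+2\De))-h(Q(k))\leq{}&\tfrac13\big(g(k+\De,u_0)-g(k,u_0)\big)\\
&+\tfrac23\big(g(k+2\De,u_0)-g(k+\De,u_0)\big).
\end{align*}
The lemma follows, since $h(Q(k))=g(k,u_1)$ and $h(Q(k+2\De))\geq g(k+2\De,u_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{discrete}]
Let $u_\ast=\max\{u\in[0,1]:\si(u)=0\}$. We claim that
\begin{equation}\label{final}
g(0,1)\geq\xi+1-\tfrac23u_\ast-\tfrac73(1-m).
\end{equation}
By Lemma \ref{branching}(4), $u_\ast\leq1-m$, and $u_\ast\leq u_\tau$ in the case of \eqref{discrete-73}. Since $\sum_tn_t\geq N^{g(0,1)-o(1)}$, the claim contradicts the choice of our sequence in either case.

Fix $\e'>0$, and let $\beta$ be a mollification of $j\mapsto\min\{j,1\}$ that differs from it by at most $\e'$. Then $0\leq\beta'\leq1$ and $\beta''$ is bounded. Define the Lipschitz function
\[
\phi(u)=\min_{0\leq k\leq2-2u}\{g(k,u)-k-\beta(k+u)\},\qquad u\in[0,1].
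\]
We prove three lower bounds for $\phi(u+\De)-\phi(u)$, where $u+\De\leq1$. In each of them, $k$ attains $\phi(u+\De)$ and $j=k+u+\De$. Thus $\phi(u+\De)=g(k,u+\De)-k-\beta(j)$, and
\begin{equation}\label{barrier}
g(k+r,u)\geq\phi(u)+k+r+\beta(j+r-\De)\qquad(0\leq r\leq2\De).
\end{equation}

\smallskip

{\bf (a)} \emph{$\phi$ is nondecreasing.} By Lemma \ref{branching}(2), $g(k,u+\De)\geq g(k+\De,u)-\De$. Now apply \eqref{barrier} with $r=\De$.

\smallskip

{\bf (b)} \emph{If $u\in\Sigma$, then $\phi(u+\De)\geq\phi(u)+\frac23\De$.} Apply Lemma \ref{gap}, and then \eqref{barrier} with $r=0,\De,2\De$. It remains to note that $\beta(j-\De)+\beta(j)+\beta(j+\De)\geq3\beta(j)-\De$.

\smallskip

{\bf (c)} \emph{For almost every $u$ with $\si'(u)>0$, we have $\phi'(u)\geq1+2\si'(u)$.} It suffices to fix a rational $s\in(0,1)$ and to show that $\phi'(u)\geq1+2s$ at every density point $u$ of $\{\si'\geq s\}$ where $\phi$ is differentiable. Let $\alpha=1+\beta'(j)\in[1,2]$, and put
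\[
c=\frac{\alpha(1-s)}3,\qquad b=c+(\alpha-1)s,\qquad a=c+s.
\]
Then $0<c\leq b\leq a\leq1$, $a\leq b+s$ and $b\leq c+s$. Moreover, $a+b+c=\alpha$ and $2a+b=\alpha+s$. By \eqref{barrier} and Taylor's formula,
\[
g(k+r,u)-\alpha r\geq\phi(u)+k+\beta(j)-(\alpha-1)\De-O_{\e'}(\De^2).
\]
Proposition \ref{key} now gives $\phi(u+\De)\geq\phi(u)+(1+2s)\De-o(\De)$.

\smallskip

Since $1+2s\geq\frac23+\frac73s$ for $s\leq1$, (b) and (c) show that $\phi'\geq\frac23+\frac73\si'$ almost everywhere on $\Sigma$. Each component of $(u_\ast,1)\setminus\Sigma$ has its left endpoint in $\Sigma$. By (b), $\phi$ increases across such a component by at least $\frac23$ times its length. Using (a) on $[0,u_\ast]$ and summing, we get
\[
\phi(1)-\phi(0)\geq\tfrac23(1-u_\ast)+\tfrac73m.
\]
Finally, $\phi(1)\leq g(0,1)-1+\e'$, and $\phi(0)\geq\xi-3-\e'$ by Lemma \ref{branching}(5). Letting $\e'\to0$ proves \eqref{final}.
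\end{proof}

\medskip

It remains to pass from Proposition \ref{discrete} to measurable shadings and general $\rho$. The map $\Psi$ is a bijection with constant Jacobian. Also, for an interval $I$ of length $\tau\geq\rho$, the set $S(\ell)\cap\{y\in I\}$ is covered by $O(1)$ balls of radius $\tau$. So by Lemma \ref{coordinates}, Theorem \ref{main} follows from the next statement.

\begin{theorem}\label{model}
Fix $K\geq1$, and let $\de\leq\rho\leq\de^{1/2}$ and $\la\in(0,1]$. Let $X$ be a family of quadratics with coefficients bounded by $K$, such that every ball of radius $r\geq\de$ contains at most $K(r/\de)\max\{1,r/\rho\}$ of them. Let $Y(f)\subset J(f)$ be measurable with $|Y(f)|\geq K^{-1}\la\de\rho$, and put $E=\bigcup_{f\in X}Y(f)$. Then $|E|\gtrapprox\la^3\de\rho\#X$.

If, in addition, $\tau\in[\rho,1]$ and $|Y(f)\cap\{t\in I\}|\leq K\de^\eta|Y(f)|$ for all $f$ and all intervals $I$ of length $\tau$, then $|E|\gtrapprox\tau^{2/3}\la^{7/3}\de\rho\#X$.
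\end{theorem}

\begin{proof}
Let $(\gamma,p)=(1,3)$ in the first case and $(\gamma,p)=(\tau^{2/3},7/3)$ in the second. We must show that $|E|\gtrapprox\gamma\la^p\de\rho\#X$. Since $\de\rho\#X\lesssim1$, a single $Y(f)$ suffices if $\la\leq\de^2$ or $\de\gtrsim_\eta1$. So assume that $\la>\de^2$ and that $\de$ is small.

Put $N=\rho^{-1}$. For $t\in N^{-1}\ZZ$, let $Y(f,t)$ be the part of $Y(f)$ whose first coordinate lies in $[t,t+\rho)$. Apply dyadic pigeonholing, first for each $f$ and then over $f$. We find $\theta\lesssim1$, $M\geq1$, a family $X_1\subset X$ with $\#X_1\gtrapprox\#X$, and sets $T(f)$ with $M\leq\#T(f)\leq2M$ for $f\in X_1$, such that
\[
|Y(f,t)|\sim\theta\de\rho^2\quad(t\in T(f)),\qquad M\theta\de\rho^2\gtrsim\frac{|Y(f)|}{\log(1/\de)}.
\]
In particular, $M/N\gtrapprox\la/\theta$. In the second case, an interval of length $\tau$ contains $\lesssim\de^\eta\log(1/\de)M$ points of $T(f)$, and hence at most $N^{-\eta/2}M$.

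Let $\nu_t$ be the number of rectangles of the $\de\times\rho$ grid that meet $\{(f(t),f'(t)):f\in X_1,\ t\in T(f)\}$, and choose one $f$ for each of these rectangles. If $Y(f,t)$ meets $Y(\tilde f,t)$, then $|(f-\tilde f)(t)|\lesssim\de+\rho^2\lesssim\de$ and $|(f-\tilde f)'(t)|\lesssim\rho$. So the chosen sets $Y(f,t)$ have bounded overlap, and
\[
|E|\gtrsim\theta\de\rho^2\sum_t\nu_t.
\]

Now let $X_2$ consist of the translates $f+n\rho^2$, where $f\in X_1$ and $n$ is an integer with $0\leq n<\de\rho^{-2}$. Give each translate the set $T(f)$. A ball of radius $r\in[\rho^2,\de]$ contains $\lesssim r\rho^{-2}$ members of $X_2$, and a ball of radius $r\geq\de$ contains $\lesssim r\rho^{-2}\max\{1,r/\rho\}$. Hence Proposition \ref{discrete} applies to $X_2$, with a larger $K$ and with $\eta/2$ in place of $\eta$. Since $\#X_2\sim\de\rho^{-2}\#X_1$ and $n_t\lesssim\de\rho^{-2}\nu_t$, it gives $\sum_t\nu_t\gtrapprox\gamma(M/N)^pN\#X_1$. Therefore
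\[
|E|\gtrapprox\theta\gamma(\la/\theta)^p\de\rho\#X\gtrsim\gamma\la^p\de\rho\#X.\qedhere
\]
\end{proof}

\bigskip

\section{An explanation for the exponents in Theorem \ref{main}}\label{examples}

We give two examples with $\rho=\de^{1/2}=N^{-1}$. Each is described by a set of quadratics $F$ with bounded coefficients and a set $T\subset[0,1]$ that is a union of intervals of length at least $N^{-1}$.

To turn these data into strips, note that $f_\ell(t)=t$ for the line $\ell=\{(\frac12,2s,s)\}$. So if $c_0>0$ is a small constant, each $t+c_0F(4t-2)$ equals $f_\ell$ for some $\ell\in\cl$. The part of this line with $\frac12\leq y\leq\frac34$ lies well inside the unit cube. Shade its strip by $Y(S)=S\cap\{4y-2\in T\}$, which has density $\sim|T|$. Let $E$ be the union of the shadings. By Lemma \ref{coordinates},
\begin{equation}\label{example-volume}
|E|\lesssim\int_T\Big|\bigcup_F\big\{(y_0,y_1):|y_0-F(s)|\lesssim N^{-2},\ |y_1-F'(s)|\lesssim N^{-1}\big\}\Big|\,ds.
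\end{equation}
In both examples, \eqref{ball} holds once $C_0$ is large enough.

\smallskip

The first example is the usual family of mutually tangent curves. Let $\la\in[N^{-1},1]$ and $T=[0,\la]$, and take $F(s)=cs^2$ with $c\in N^{-2}\ZZ\cap[0,1]$. An $r$-ball contains $\lesssim rN^2$ of these quadratics, and $\sum|S|\sim N^{-1}$. For $s\in T$, the points $(cs^2,2cs)$ are covered by $O((N\la)^2)$ rectangles of size $N^{-2}\times N^{-1}$. By \eqref{example-volume},
\[
|E|\lesssim\la^3N^{-1}\sim\la^3\sum|S|.
\]
Thus \eqref{main-3} is sharp for every $\la\geq\de^{1/2}$. When $\la=\de^{1/4}$ and $\eta$ is small, this shading is $(\tau,\eta)$-two-ends for some $\tau\sim\la\de^\eta$. So the power of $\tau$ in \eqref{main-73} cannot be lowered either.

\smallskip

The second example is a two-scale version of the lattice construction of Kaufman and Mattila \cite{KM}. Let $N=n^3$ with $n$ an integer, and put
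\[
\mathcal A=\{m_1n^{-2}+m_2n^{-4}:m_1,m_2\in\ZZ,\ 0\leq m_1<n^2,\ 0\leq m_2<n\}.
\]
Take all $F(s)=a_0+a_1s+a_2s^2$ with $a_0,a_1,a_2\in\mathcal A$. There are $N^3$ of them, so $\sum|S|\sim1$. The number in an $r$-ball is
\[
\lesssim(1+rn^4)^3\lesssim rN^2\ \text{ if }N^{-2}\leq r\leq N^{-1},\qquad\lesssim n^3(1+rn^2)^3\lesssim r^2N^3\ \text{ if }N^{-1}\leq r\leq1.
\]
This verifies \eqref{ball}.

Let $\eta>0$ be small and $q=\lceil\de^{-2\eta}\rceil$. Let $T$ be the union of the intervals $[l/q,\,l/q+N^{-1}]$ for $0\leq l<q$. The shading has density $\la\sim q/N$, and for small $\de$ it is $(\tau,\eta)$-two-ends with $\tau=1/q$. At $s=l/q$, the quantity $q^2F(s)=q^2a_0+qla_1+l^2a_2$ takes $O(q^4n^3)$ values. The quantity $qF'(s)=qa_1+2la_2$ lies within $O(q/N)$ of one of $O(qn^2)$ values. Hence the points $(F(s),F'(s))$ are covered by $O(q^5n^5)$ rectangles of size $N^{-2}\times N^{-1}$. By Taylor's formula, the same holds for every $s\in T$. Now \eqref{example-volume} gives
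\[
|E|\lesssim\frac qN\cdot q^5N^{5/3}\cdot N^{-3}=q^6N^{-7/3}\lesssim\tau^{-11/3}\la^{7/3}\sum|S|.
\]
Here $\la\sim\de^{1/2-2\eta}$, $\tau\sim\de^{2\eta}$, and $\eta$ can be arbitrarily small. So \eqref{main-73} fails if $\tau^{2/3}\la^{7/3}$ is replaced by $\tau^C\la^p$, for any $p<7/3$ and any fixed $C$.

This example also explains the factor $\frac13$ in Lemma \ref{gap}. Its three coefficients have the same branching at every scale, which is the case of equality in \eqref{thirds}.

\bigskip

\end{document}
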